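\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\minus}{\smallsetminus}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\HH}{\mathscr{H}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Limits of Cubings and the Scope of Injective Metrization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Isbell, and after him Mai and Tang, built injective metrics by cutting polyhedra into cubes. Culbertson, Guralnik and Stiller placed this construction within the theory of cubings, and proved that proper Gromov--Hausdorff limits of piecewise-$\ell_\infty$ cubings are injective. They left open which spaces are such limits, and whether all injective spaces are.

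\smallskip
We identify the limits, and decide which of them are injective with no finiteness assumption on the cubings:

\smallskip
{\bf Main Theorem.} A complete separable metric space is a pointed Gromov--Hausdorff limit of locally finite piecewise-$\ell_\infty$ cubings if and only if it is a length space carrying a median with convex balls and compact intervals. Every complete limit of arbitrary cubings carries exactly one such median, and is injective if and only if its bounded monotone sequences converge.

\smallskip
Cubings do not approximate all injective spaces. The injective envelope of at most five points is always a limit of cubings, but that of six points need not be. There is also a compact two-dimensional injective space which is not even homeomorphic to a limit of cubings.
\end{abstract}

\bigskip
\noindent{\bf Keywords:} Injective metric space, cubing, median algebra, Gromov--Hausdorff limit

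\bigskip
\noindent{\bf 2020 MSC:} 51F99 (primary); 20F65, 54E35

\section{Introduction}
A metric space is {\em injective} if non-expansive maps into it extend along all isometric embeddings. By the theorem of Aronszajn and Panitchpakdi~\cite{AP}, this is equivalent to hyper-convexity: every family of closed balls $B(x_i,r_i)$ with $d(x_i,x_j)\leq r_i+r_j$ has a common point. We call such a family {\em admissible}. In a proper space it is enough to test finite families, but in general it is not. Isbell~\cite{Isbell} showed that every metric space $S$ lies in a smallest injective space, its envelope $\epsilon S$, which is a polyhedron when $S$ is finite. This paper is about how much of the class of injective spaces can be reached by gluing boxes and passing to limits.

\subsection{Injective spaces from cubings}
A {\em cubing} is a simply connected cubical complex with flag links. It is {\em piecewise-$\ell_\infty$} if its cubes are metrized as axis-parallel boxes in the supremum norm. Building on~\cite{Isbell,MT}, Culbertson, Guralnik and Stiller~\cite{CGS} proved that finite piecewise-$\ell_\infty$ cubings are injective, and hence so are proper pointed Gromov--Hausdorff limits of locally finite ones. Their proof shows that balls are convex for the median of the cubing and then applies Helly's theorem. They ask how far such spaces are from exhausting the injective ones.

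\medskip
Other sufficient conditions are known. Miesch~\cite{Mie14} treats unit cubings of finite width whose hyperplanes are finitely colorable. The strongest result is due to Bowditch~\cite{Bow20}: every complete connected median metric space of finite rank has a canonical bi-Lipschitz equivalent injective metric. In arbitrary rank he obtains the intersection property for finite families of balls. That this property is weaker than injectivity is shown by the Banach space $c_0$; see~\cite{MP}.

\medskip
In the opposite direction there are obstructions at large scale. Haettel showed that many affine buildings have no coarse median~\cite{Hae16}, while some of these carry injective metrics~\cite{Hae21}. Munro and Petyt~\cite{MuP} isolated the mechanism, a flat which branches in too many directions, and found Helly groups with no coarse median.

\subsection{Our results}
By a {\em median} on a set we mean the structure of a median algebra (Section~\ref{medians}).

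\begin{definition}
A median on a metric space is {\em compatible} if all closed balls are convex. A sequence $(y_k)$ is {\em monotone} if $y_j$ lies in the median interval $[y_i,y_k]$ whenever $i\leq j\leq k$.
\end{definition}

No continuity is assumed here. In a cubing, the monotone sequences are those which proceed along an $\ell_1$-geodesic. From now on all cubings are piecewise-$\ell_\infty$, with arbitrary positive edge lengths and no restriction on dimension or valence, and `limit' means pointed Gromov--Hausdorff limit.

\begin{theorem}[Main Theorem]\label{main}
Let $X$ be a complete metric space.
\begin{enumerate}
\item If $X$ is a limit of cubings, then $X$ is a length space with exactly one compatible median, and the intervals of this median are compact.
\item Conversely, let $X$ be a length space with a compatible median whose intervals are compact. If $X$ is separable, it is a limit of locally finite cubings. If $X$ is proper, it is a limit of finite cubings.
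\item A space $X$ as in (1) is injective if and only if every bounded monotone sequence in $X$ converges.
\end{enumerate}
\end{theorem}

Limits of locally finite cubings are separable, so (1) and (2) describe them completely. The condition in (3) is automatic when $X$ is proper, which gives the theorem of~\cite{CGS}. It cannot be dropped even for the completion of a single locally finite cubing (Example~\ref{bad completion}), so the corollary in \cite[Section~5]{CGS} asserting that all such completions are injective needs this condition as a hypothesis. The same criterion decides the injectivity of Bowditch's metric in every rank (Corollary~\ref{any rank}). Since the median is unique, it can also be eliminated from the statement: Corollary~\ref{metric form} describes the proper limits in terms of balls alone.

\medskip
The description makes it possible to show that a given space is not a limit.

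\begin{theorem}\label{scope}
\leavevmode
\begin{enumerate}
\item The envelope of a metric space with at most five points is a limit of finite cubings.
\item The envelope of the six vertices of the triangular prism graph is not a limit of cubings.
\item In the Gromov--Hausdorff space of compact injective spaces, the limits of cubings form a closed, nowhere dense subset.
\item There is a compact injective space of dimension two which admits no continuous median. It is not homeomorphic to any limit of cubings.
\end{enumerate}
\end{theorem}

The proof of the Main Theorem rests on the fact that closed convex sets can be recognized from the metric (Theorem~\ref{uniqueness}). This forces the medians of a convergent sequence of cubings to converge, even when the limit is not locally compact. For the converse we select a sparse but sufficient family of halfspaces, declare two of them nested only if they are a definite distance apart, and apply Sageev--Roller duality. Theorem~\ref{scope} is proved in Section~\ref{not limits} and the Main Theorem is assembled in Section~\ref{final}.

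\subsection{Remaining Questions}
Parts (1) and (3) of the Main Theorem do not require separability, but our proof of (2) does.
\begin{question}
Is every non-separable complete length space with a compatible median and compact intervals a limit of cubings?
\end{question}
The space in Theorem~\ref{scope}(4) is not a polyhedron, so it leaves the following open.
\begin{question}
Is every injectively metrizable compact polyhedron homeomorphic to a limit of cubings?
\end{question}

\section{Preliminaries}
We write $B(p,r)$ and $O(p,r)$ for closed and open balls, and $h^\ast$ for the complement of a subset $h$.

\subsection{Median Algebras}\label{medians}
We refer to~\cite{Roller,BowMA}. A median algebra is a set with a ternary operation $\mu$ which embeds in some $\{0,1\}^I$ with the majority operation. Median algebras are defined by identities, and statements about finitely many points may be checked one coordinate at a time. A {\em morphism} is a map preserving $\mu$; the line $\RR$ carries its usual median.

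The {\em interval} $[x,y]$ is the image of the retraction $\mu(x,y,\cdot)$. It is a distributive lattice with least element $x$. A set is {\em convex} if it contains the interval between any two of its points, and a {\em halfspace} if its complement is convex too. Two halfspaces {\em cross} if the four sets they cut out are non-empty. A point $g$ of a convex set $C$ is the {\em gate} of $q$ in $C$ if $g\in[q,c]$ for all $c\in C$. We use three standard facts.
\begin{itemize}
\item[(M1)] (Helly) Finitely many pairwise intersecting convex sets have a common point.
\item[(M2)] Disjoint convex sets are separated by a halfspace.
\item[(M3)] A finite set generates a finite subalgebra, which is the vertex set of a finite cubing. If there are $k$ pairwise crossing halfspaces, then there is a subalgebra isomorphic to $\{0,1\}^k$.
\end{itemize}

\subsection{Piecewise-$\ell_\infty$ Cubings}
We use the description of cubings in~\cite[Sections 3 and 4]{CGS}. A {\em poc set} is a poset $P$ with a least element $0$ and an order-reversing involution $\ast$ such that $h\leq h^\ast$ only for $h=0$. It is {\em discrete} if order intervals between elements other than $0,0^\ast$ are finite. An {\em ultra-filter} contains exactly one of each pair $h,h^\ast$, and no $h,k$ with $h\leq k^\ast$. If $P$ is discrete, the ultra-filters differing from a given one in finitely many elements are the vertices of a cubing. If all its edges have length $\delta$, then by \cite[Section 4.3]{CGS}
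\begin{equation}\label{chain formula}
d(V,W)=\delta\cdot\max\{|N| : N\text{ is a chain in }V\minus W\}.
\end{equation}

Every cubing $Y$ is realized as a union of boxes in a space of finitely supported real functions, with one coordinate for each hyperplane. It is closed under the coordinatewise median, and every finite subset lies in a finite convex subcomplex. The distance is the infimum of the lengths, in the supremum norm, of piecewise affine paths in $Y$.

\begin{lemma}\label{cubings compatible}
A cubing is a length space whose median is compatible and has compact intervals.
\end{lemma}
\begin{proof}
Let $x,y\in B(p,r)$ and $z\in[x,y]$. Choose piecewise affine paths $x(t),y(t)$, $t\in[0,1]$, from $p$ to $x$ and to $y$, with speed at most $r+\varepsilon$. The coordinatewise median is non-expansive in the supremum norm, jointly in its arguments. Hence $\mu(x(t),y(t),z)$ is a piecewise affine path from $p$ to $z$ with speed at most $r+\varepsilon$, and $z\in B(p,r)$. Finally, an interval is a closed subset of a finite subcomplex.
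\end{proof}

\subsection{Gromov--Hausdorff limits}\label{GH}
Pointed spaces $(X_n,b_n)$ {\em converge} to $(X,b)$ if there are $R_n\to\infty$, $\varepsilon_n\to0$ and relations between $X_n$ and $X$ with the following properties: $b_n$ is related to $b$; every point within $R_n$ of either basepoint is related to some point; and distances between related pairs differ by at most $\varepsilon_n$. No properness is required. A limit of limits of cubings is again a limit of cubings, and a complete limit of length spaces is a length space~\cite[Section 8.1]{BBI}.

\section{Compatible Medians and their Geometry}
Throughout this section $X$ is a length space, not necessarily complete, with a compatible median $\mu$. Open balls are convex, being increasing unions of closed ones.

\subsection{Lipschitz Estimates}
\begin{lemma}\label{lipschitz}
\leavevmode
\begin{enumerate}
\item $\diam[x,y]=d(x,y)$ for all $x,y$.
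\item $\mu$ is $1$-Lipschitz in each variable. In particular, intervals are closed.
\item If $C$ is convex, then so are $\{z: d(z,C)<r\}$ and $\{z:d(z,C)\leq r\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $D=d(x,y)$ and $u\in[x,y]$. Then $u\in B(x,D)\cap B(y,D)$. So $B(u,D)$ contains $x$ and $y$, and hence $[x,y]$.

(2) Call $(u,v)$ and $(u',v')$ {\em parallel} if in each coordinate either $u=v$ and $u'=v'$, or $u=u'$ and $v=v'$. We claim that then $d(u,v)=d(u',v')$. We may assume $u\neq v$. The intervals $[u,v']$ and $[u',v]$ coincide and contain all four points. A ball about $u$ which contains $v$ and $u'$ contains this interval, and so does a ball about $u'$ which contains $u$ and $v'$. By (1),
\[
\max\{d(u,v),d(u,u')\}=\diam[u,v']=\max\{d(u',v'),d(u,u')\}.
\]
This proves the claim when $d(u,u')<d(u,v)$. In general, with $L=d(u,u')$, (M1) gives a point of $[u,u']\cap B(u,\frac23L)\cap B(u',\frac23L)$. Repeating this, we find $u=u_0,\ldots,u_m=u'$ in $[u,u']$ with consecutive distances less than $d(u,v)$. The pairs $(u_i,\mu(u_i,v,v'))$ are parallel to each other, so the claim follows by induction on $i$.

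Now let $\pi=\mu(\cdot,y,z)$. The pair $(\pi x,\pi x')$ is parallel to the pair with entries $\mu(x,x',\pi x)$ and $\mu(x,x',\pi x')$, which lie in $[x,x']$. By the claim and (1), $d(\pi x,\pi x')\leq d(x,x')$.

(3) Let $a,b$ be at distance less than $r$ from $a',b'\in C$ respectively, and let $c\in[a,b]$. Put $c'=\mu(a',b',c)\in C$ and $\pi=\mu(c,c',\cdot)$. Then $\pi a'=\pi b'=c'$, so $\pi a,\pi b\in O(c',r)$ by (2). Since $c=\pi c\in[\pi a,\pi b]$, we get $d(c,c')<r$. Closed neighborhoods are intersections of open ones.
\end{proof}

\subsection{Uniqueness of the Median}
\begin{definition}
A non-empty subset $A$ of a metric space is {\em externally convex} if, whenever two open balls meet each other and each meets $A$, their intersection meets $A$.
\end{definition}
This is a form of the almost external $2$-hyperconvexity of~\cite{MP}. The alternating construction in the next proof is taken from \cite[Lemma 4.3]{Mie15}.

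\begin{theorem}\label{uniqueness}
A non-empty closed subset of $X$ is convex if and only if it is externally convex. Consequently, a length space has at most one compatible median.
\end{theorem}
\begin{proof}
Convex sets are externally convex by (M1). For the converse we first prove:
\begin{itemize}
\item[($\dagger$)] If $A,C$ are externally convex, $A\cap C\neq\varnothing$, and both meet $O=O(p,r)$, then for every $l>0$ there are $a\in A\cap O$ and $c\in C\cap O$ with $d(a,c)<l$.
\end{itemize}
Take $u_0\in A\cap C$ and $r_0>\max\{r,d(p,u_0)\}$, and set $r_{k+1}=\max\{r,r_k-l/2\}$. Suppose $u_k\in O(p,r_k)$ lies in one of the two sets and is at distance less than $l$ from the other. The balls $O(u_k,l)$ and $O(p,r_{k+1})$ meet, since $X$ is a length space, and both meet the other set. Choose $u_{k+1}$ in that set and in both balls. Eventually $r_k=r$, and then $u_k,u_{k+1}$ are the required points.

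Let $A$ be closed and externally convex, let $x,y\in A$ and $z\in[x,y]$, and put $\rho=d(z,A)$. Fix $l>0$. Applying ($\dagger$) to $A$, $[x,z]$ and $O(z,\rho+l)$ gives $a\in A$ and $c\in[x,z]$ with $d(a,z)<\rho+l$ and $d(a,c)<l$. Applying it to $A$, $[z,y]$ and $O(a,\rho+l)$ gives $a'\in A$ and $c'\in[z,y]$ with $d(a,a')<\rho+l$ and $d(a',c')<l$. By external convexity there is $m\in A$ within $(\rho+l)/2$ of both $a$ and $a'$. The ball $B(m,(\rho+3l)/2)$ contains $c$ and $c'$, and $z\in[c,c']$. Thus $\rho\leq(\rho+3l)/2$ for all $l>0$, so $z\in A$.

It follows that $[x,y]$ is the smallest closed externally convex set containing $x$ and $y$. The intervals determine $\mu$, since $\mu(x,y,z)$ is the only point of $[x,y]\cap[y,z]\cap[z,x]$.
\end{proof}

\subsection{Coordinates}
Let $\FF$ be the set of $1$-Lipschitz morphisms $X\to\RR$. Such maps are the basis of Bowditch's metric, and of its coarse version in~\cite{HHP}. We shall use the following observation. If $h_1\subseteq\cdots\subseteq h_N$ are subsets of a length space, then
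\begin{equation}\label{gaps}
d(h_i,h_{i+1}^\ast)\geq\delta\text{ for all }i,\quad x\in h_1,\quad y\notin h_N\quad\Longrightarrow\quad d(x,y)\geq(N-1)\delta .
\end{equation}
Otherwise a path from $x$ to $y$ could be cut into $N-1$ pieces of length less than $\delta$, and the $i$-th piece would end in $h_{i+1}$.

\begin{lemma}\label{coordinates}
For all $x,y\in X$ there is $f\in\FF$ with $f(y)-f(x)=d(x,y)$.
\end{lemma}
\begin{proof}
Assume $x\neq y$, fix $m\in\NN$, and put $\delta=d(x,y)/(m+1)$ and $h_0=\{x\}$. Let $1\leq i\leq m$, and suppose $h_{i-1}$ is convex and misses $B(y,(m-i+1)\delta)$. Its open $\delta$-neighborhood is convex and misses $B(y,(m-i)\delta)$. By (M2) it lies in a halfspace $h_i$ which misses this ball. The function
\[
f_m(z)=\delta\cdot|\{i: 1\leq i\leq m,\ z\notin h_i\}|
\]
is a morphism with $f_m(x)=0$ and $f_m(y)=m\delta$. By~\eqref{gaps}, $|f_m(z)-f_m(z')|\leq d(z,z')+\delta$. Let $f$ be the pointwise limit of the $f_m$ along a non-principal ultrafilter.
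\end{proof}

\subsection{Gates and Monotone Sequences}
Say that $X$ has {\em order-complete intervals} if, for every $q$, every sequence with $y_{k+1}\in[y_k,q]$ for all $k$ converges. Such a sequence is monotone. By Lemma~\ref{lipschitz}(1), a monotone sequence with a convergent subsequence converges. Thus compact intervals are order-complete.

\begin{lemma}\label{gates}
If $X$ has order-complete intervals, then every point $q$ has a gate in every non-empty closed convex set $C$.
\end{lemma}
\begin{proof}
Choose $c_0\in C$. Given $c_k$, let $s_k$ be the supremum of $d(c_k,\cdot)$ on $C\cap[c_k,q]$, and choose $c_{k+1}$ in this set with $d(c_k,c_{k+1})\geq s_k/2$. The sequence converges to a point $g$, which lies in every $C\cap[c_k,q]$, and $s_k\to0$. For $c\in C$, the point $\mu(g,q,c)$ also lies in every $C\cap[c_k,q]$. It therefore equals $g$, that is, $g\in[q,c]$.
\end{proof}

\begin{proposition}[Injectivity Criterion]\label{criterion}
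Suppose $X$ has order-complete intervals. Its completion $\bar X$ is injective if and only if every bounded monotone sequence in $X$ is Cauchy. If this condition fails, there are $c>0$ and an admissible family $B(y_l,r)$ with bounded set of centers such that $\sup_l d(z,y_l)\geq r+c$ for all $z\in\bar X$.
\end{proposition}
\begin{proof}
Assume that bounded monotone sequences are Cauchy, and let $B(x_i,r_i)$ be an admissible family in $\bar X$. Let $\mathscr{B}$ consist of all balls $B(y,r)$ of $X$ with $r>r_i+d(y,x_i)$ for some $i$. Any two of them meet. Fix $B_0=B(p,r_0)$ in $\mathscr{B}$. For a finite $F\subseteq\mathscr{B}$ containing $B_0$, let $g_F$ be the gate of $p$ in $\bigcap F$; it exists by (M1) and Lemma~\ref{gates}. If $F\subseteq F'$ then $g_F\in[p,g_{F'}]$. So along any increasing sequence of sets $F$, the points $g_F$ form a monotone sequence in $B_0$, which is Cauchy. Hence the net $(g_F)$ is Cauchy. Its limit $z\in\bar X$ satisfies $d(z,y)\leq r$ for every $B(y,r)\in\mathscr{B}$. Letting $y\to x_i$ gives $d(z,x_i)\leq r_i$.

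Now let $(y_k)_{k\geq0}$ be bounded, monotone and not Cauchy. By Lemma~\ref{lipschitz}(1), $d(y_k,y_l)$ increases as $l\to\infty$ to the diameter $D_k$ of the tail $\{y_l:l\geq k\}$. The numbers $D_k$ decrease to some $D>0$. Given $z\in X$, put $m_k=\mu(y_0,z,y_k)$. Then $m_{k+1}\in[m_k,z]$, so $(m_k)$ converges. For $k<l$, the map $\pi=\mu(y_k,y_l,\cdot)$ satisfies $\pi m_k=y_k$, $\pi m_l=\pi z$ and $\pi y_l=y_l$. Therefore
\[
d(y_k,y_l)\leq d(m_k,m_l)+d(z,y_l).
\]
Letting $l\to\infty$ and then $k\to\infty$, we obtain $\liminf_l d(z,y_l)\geq D$. By density this holds for all $z\in\bar X$. Choose $k$ with $D_k\leq4D/3$. The balls $B(y_l,2D/3)$, $l\geq k$, are the required family, with $c=D/3$.
\end{proof}

\section{Limits of Cubings}
\subsection{Passing to the Limit}
\begin{proposition}[Limit Lemma]\label{limit}
Let the complete space $X$ be a limit of length spaces $X_n$ with compatible medians. Then $X$ has a compatible median. If the $X_n$ have compact intervals, so does $X$.
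\end{proposition}
\begin{proof}
Fix a non-principal ultrafilter $\omega$ on $\NN$. For any $n_k\to\infty$, the relations of Section~\ref{GH} identify the ultralimit of $(X_{n_k},b_{n_k})$ with the ultrapower $X^\omega$ of $X$, which is a length space. By Lemma~\ref{lipschitz}(2), the medians of the $X_{n_k}$ induce a median on $X^\omega$, and it is compatible. By Theorem~\ref{uniqueness}, this median $\mu^\omega$ does not depend on the sequence $(n_k)$.

Fix $R$. For large $n$, choose for each $x\in B(b,R)$ a related point $x_n\in X_n$, and let $\nu_n(x,y,z)\in X$ be a point related to the median of $x_n,y_n,z_n$. The maps $\nu_n$ are uniformly Cauchy on $B(b,R)^3$. Otherwise there would be $n_k,n_k'\to\infty$ and triples $\tau_k$ with $d(\nu_{n_k}(\tau_k),\nu_{n'_k}(\tau_k))$ bounded away from zero. The medians induced by $(n_k)$ and $(n_k')$ would then disagree on the triple in $X^\omega$ represented by $(\tau_k)$.

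Since $X$ is complete, $\nu_n$ converges uniformly on $B(b,R)^3$ to a map into $X$, and this map is the restriction of $\mu^\omega$. So $X$ is a subalgebra of $X^\omega$, and its median $\mu$ is compatible.

Let $x,y\in B(b,R)$. Every $z\in[x,y]$ equals $\mu(x,y,z)$, and so is uniformly close to $\nu_n(x,y,z)$, which is related to a point of $[x_n,y_n]$. If the latter intervals are compact, it follows that $[x,y]$ is totally bounded. Being closed, it is compact.
\end{proof}

\subsection{Choosing Halfspaces}
In this subsection and the next, $X$ is a separable length space with a compatible median and compact intervals, and $b=x_0,x_1,\ldots$ is a dense sequence. For $f\in\FF$, we say that a halfspace $h$ {\em fits} $(f,[s,t])$ if
\[
\{f\geq t\}\subseteq h\subseteq\{f>s\}.
\]

\begin{lemma}[Selection Lemma]\label{selection}
For each $\eta>0$ there is a countable family $\HH$ of halfspaces, closed under complementation and not containing $\varnothing$, such that:
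\begin{enumerate}
\item any two of the points $x_j$ are separated by only finitely many members of $\HH$;
\item if $f\in\FF$ and $J\subseteq f(X)$ is a closed interval of length $\eta$, then some member of $\HH$ fits $(f,J)$.
\end{enumerate}
If $X$ is compact, $\HH$ can be taken finite.
\end{lemma}
\begin{proof}
Let $T_j(f)\subset\RR$ be the interval spanned by $f(x_0),\ldots,f(x_j)$. For $j\geq1$ put $\gamma_j=2^{-j-2}\eta$ and
\[
K_j=\bigcup_{i,i'\leq j}[x_i,x_{i'}],\qquad
\FF_j=\{f\in\FF: [0,\gamma_j]\subseteq T_j(f)\minus T_{j-1}(f)\}.
\]
The set $K_j$ is compact, and the functions in $\FF_j$ are uniformly bounded on it. By Arzel\`a--Ascoli there is a finite $\mathscr{G}_j\subseteq\FF_j$ such that every $f\in\FF_j$ satisfies $|f-g|<\gamma_j/2$ on $K_j$ for some $g\in\mathscr{G}_j$. Let $\HH$ consist of the halfspaces $\{g>\gamma_j/2\}$, for $j\geq1$ and $g\in\mathscr{G}_j$, and their complements. Those with index $j$ do not separate any two of $x_0,\ldots,x_{j-1}$. This proves (1).

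With $f$ and $g$ as above, we claim that $h=\{g>\gamma_j/2\}$ fits $(f,[0,\gamma_j])$. Choose $i,i'\leq j$ with $f(x_i)\leq0$ and $f(x_{i'})\geq\gamma_j$, and let $I=[x_i,x_{i'}]$. Then $x_i\notin h$ and $x_{i'}\in h$. If $h$ met $\{f\leq0\}$, then by (M1) these two sets would meet inside $I\subseteq K_j$, which is impossible. In the same way $h^\ast$ misses $\{f\geq\gamma_j\}$. This proves the claim.

Now let $f$ and $J$ be as in (2). The intervals $T_j(f)$ cover the interior of $J$, and $T_0(f)$ is a point. Each set $J\cap T_j(f)\minus T_{j-1}(f)$ consists of at most two intervals. Since $\sum 2\gamma_j<\eta$, for some $j$ this set contains a closed interval of length $\gamma_j$. After adding a constant to $f$, the claim gives a halfspace which fits that interval, and therefore fits $J$.

If $X$ is compact, the functions $f\in\FF$ with $[0,\eta]\subseteq f(X)$ form a totally bounded set in $C(X)$. It suffices to take the halfspaces $\{g>\eta/2\}$ and their complements, for $g$ in a finite $\eta/3$-net of this set.
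\end{proof}

\subsection{The Approximating Cubings}
We now pass to a dual cubing in which only well separated halfspaces count as nested. Metrics obtained by counting selected chains of walls are studied in general in~\cite{PZ}.

\begin{proposition}[Approximation Lemma]\label{approximation}
Let $\delta>0$ and $q\in\NN$. There is a countable cubing $Y$ with edges of length $\delta$ and with vertices $V_0,V_1,\ldots$, such that every point of $Y$ is within $2\delta$ of some $V_j$, and
\[
\tfrac{q}{q+1}\,d(x_i,x_j)-\delta\leq d_Y(V_i,V_j)\leq d(x_i,x_j)+\delta .
\]
If $X$ is compact, $Y$ is finite.
\end{proposition}
\begin{proof}
Take $\HH$ from Lemma~\ref{selection} with $\eta=\delta/q$. For $h,k\in\HH$ declare
\[
h<k\iff d(h,k^\ast)\geq\delta .
\]
This implies $h\subsetneq k$, as $X$ is connected. The relation is transitive and is reversed by complementation. Adding $\varnothing$ and $X$ as least and greatest elements gives a poc set $P$. If $h<k<l$, then $k$ contains the open $\delta$-neighborhood of $h$ and misses that of $l^\ast$. Each of these neighborhoods contains some $x_j$, so $P$ is discrete by Lemma~\ref{selection}(1).

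The sets $V_j=\{h\in P: x_j\in h\}$ are ultra-filters, and any two differ in finitely many elements. Let $Y$ be the dual cubing containing them, with edges of length $\delta$.

The upper bound follows from \eqref{chain formula} and \eqref{gaps}. For the lower bound let $D=d(x_i,x_j)$, and take $f\in\FF$ with $f(x_j)=0$ and $f(x_i)=D$. The interval $[0,D]\subseteq f(X)$ contains $\lfloor D/(\delta+\eta)\rfloor$ intervals of length $\eta$ separated by gaps of length $\delta$. Halfspaces fitting them form a chain in $V_i\minus V_j$. Now apply~\eqref{chain formula}.

Let $V$ be any vertex of $Y$. For $h\in V$, the set $N(h)=\{z:d(z,h)\leq\delta/2\}$ is closed and convex. If $h,k\in V$ then $h\not\leq k^\ast$, so $d(h,k)<\delta$ and $N(h)$ meets $N(k)$. Let $C$ be the intersection of the finitely many $N(h)$ with $h\in V\minus V_0$, and let $g$ be the gate of $b$ in $C$. For $k\in V\cap V_0$, the set $N(k)$ contains $b$ and meets $C$ by (M1), so it contains $g$. Thus $g\in N(h)$ for all $h\in V$.

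Choose $x_j$ with $d(x_j,g)<\delta/2$, so that $d(x_j,h)<\delta$ for all $h\in V$. There are then no $h<k$ in $V\minus V_j$, since we would have $x_j\in k^\ast$ and $d(x_j,h)\geq\delta$. By~\eqref{chain formula}, $d_Y(V,V_j)\leq\delta$. Finally, every point of $Y$ is within $\delta$ of a vertex.
\end{proof}

\begin{lemma}[Telescopes]\label{telescope}
For every countable cubing $Y$ and $\varepsilon>0$, there is a locally finite cubing $Y^\varepsilon$ with a surjection onto $Y$ which changes distances by at most $\varepsilon$.
\end{lemma}
\begin{proof}
Write $Y$ as the union of finite convex subcomplexes $Y_1\subseteq Y_2\subseteq\cdots$, and choose $0=t_1<t_2<\cdots<\varepsilon$. Put
\[
Y^\varepsilon=\bigcup_j\,[t_j,t_{j+1}]\times Y_j .
\]
This complex is locally finite. It is a cubing, because it is obtained by successively gluing cubings along convex subcomplexes. The projection to $Y$ is non-expansive. Each $Y_j$ is isometrically embedded in $Y$ by Lemma~\ref{lipschitz}(2). If $s\leq t$, one can travel from $(s,x)$ to $(t,x)$ and then to $(t,y)$ within the slice over $t$, for a total length of at most $\varepsilon+d(x,y)$.
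\end{proof}

\section{Injective Spaces which are not Limits}\label{not limits}
\subsection{Pages and Boxes}
A subset $A$ of a metric space is {\em metrically gated} if for every $x$ there is $\bar x\in A$ with $d(x,a)=d(x,\bar x)+d(\bar x,a)$ for all $a\in A$. Miesch proved that gluing injective spaces along a subset which is metrically gated in each of them gives an injective space \cite[Theorem 1.1 and Lemma 3.2]{Mie15}. A geodesic segment $\sigma$ is metrically gated if every function $t\mapsto d(x,\sigma(t))$ has the form $c+|t-t_0|$.

A {\em page} on $\sigma$ is a rectangle $\sigma\times[0,h]$ with the $\ell_1$ metric, attached along $\sigma\times\{0\}$. The rectangle is injective, being a non-expansive retract of $\ell_1^2\cong\ell_\infty^2$, and its base is metrically gated in it. So attaching a page along a metrically gated segment preserves injectivity. Segments which were metrically gated before remain so, since the distance from a point $(\sigma(t),s)$ of the page to a point $x$ of the old space is $s+d(\sigma(t),x)$.

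\medskip
In a space with a continuous median, a {\em box} is a convex subset isomorphic to $[0,1]^2$ as a topological median algebra. The next lemma is standard.

\begin{lemma}\label{rank two}
Let $X$ be a compact connected metric space of covering dimension at most two, with a continuous median. Then any $a\neq b$ are joined by an arc in $[a,b]$, no subalgebra is isomorphic to $\{0,1\}^3$, and the convex hull of a subalgebra isomorphic to $\{0,1\}^2$ is a box.
\end{lemma}
\begin{proof}
Intervals are retracts of $X$, so they are compact and connected. A maximal chain in the lattice $[a,b]$ is therefore closed and densely ordered, and hence is an arc.

Consider a subalgebra $\{0,1\}^k$, with a vertex $u$, its neighbors $v_1,\ldots,v_k$, and the opposite vertex $z$. By distributivity, $x\mapsto(\mu(u,v_i,x))_i$ is an isomorphism from $[u,z]$ to $\prod[u,v_i]$, and by compactness it is a homeomorphism. If $k=3$, the product contains a $3$-cell, which is impossible. Let $k=2$. Two incomparable elements of $[u,v_1]$ would generate a sublattice $\{0,1\}^2$, whose product with $\{u,v_2\}$ would be a subalgebra $\{0,1\}^3$. So $[u,v_1]$ is a chain, hence an arc, and so is $[u,v_2]$.
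\end{proof}

\subsection{Six Points}
Let $\Pi$ be the injective space formed by three pages of height $1$ on the segment $[-1,1]$. Write $(k,t,s)$ for the point of page $k$ at height $s$ over $t$, and $o_t$ for the point $t$ of the segment. The six corners $(k,\pm1,1)$ form a set $S$, whose metric is twice that of the triangular prism graph.

For any $p,q\in\Pi$ there is $x\in S$ with $d(x,q)=d(x,p)+d(p,q)$. It follows that $p\mapsto d(p,\cdot)|_S$ is an isometric embedding of $\Pi$ into $\epsilon S$, realized as the space of extremal functions on $S$~\cite{Isbell,Lang}. Since $\Pi$ is injective, $\Pi=\epsilon S$.

\begin{proposition}\label{prism}
The space $\Pi$ has no compatible median.
\end{proposition}
\begin{proof}
Suppose it has one. For $i\neq j$, Lemma~\ref{coordinates} gives $f_{ij}\in\FF$ with value $-2$ at $(i,-1,1)$ and value $2$ at $(j,1,1)$. Put $a_k=(k,0,1)$. The points $a_i$, $a_j$ and $o_t$ lie on geodesics between these two corners, so
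\[
f_{ij}(a_i)=-1,\qquad f_{ij}(a_j)=1,\qquad f_{ij}(o_t)=t .
\]
The set $A(f_{ij})=\{k:f_{ij}(a_k)>0\}$ contains $j$ and not $i$. At least three distinct sets occur among the $A(f_{ij})$. Otherwise, recording which of the sets contain $1$, $2$ and $3$ would give three pairwise incomparable elements of $\{0,1\}^2$.

Choose $g_1,g_2,g_3$ among the $f_{ij}$ so that the sets $A(g_m)$ are distinct and of non-increasing size. Then $A(g_m)\not\subseteq A(g_n)$ for $m<n$. Choose $c_1>c_2>c_3>0$ smaller than all the positive values $g_m(a_k)$, and let $h_m=\{g_m>c_m\}$. For $m<n$ and $k\in A(g_m)\minus A(g_n)$ we have
\[
o_1\in h_m\cap h_n,\qquad o_0\in h_m^\ast\cap h_n^\ast,\qquad o_{c_m}\in h_m^\ast\cap h_n,\qquad a_k\in h_m\cap h_n^\ast .
\]
So the three halfspaces cross pairwise. The median is continuous by Lemma~\ref{lipschitz}, and (M3) now contradicts Lemma~\ref{rank two}.
\end{proof}

\subsection{Five Points}
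We recall the cell structure of the envelope of a finite space $S$~\cite{Dress,Lang}. For $f\in\RR^S$ with $f(x)+f(y)\geq d(x,y)$ for all $x,y$, let $G(f)$ be the graph on $S$, loops allowed, of the pairs for which equality holds. Then $\epsilon S$ consists of those $f$ for which $G(f)$ has no isolated vertex, with the supremum metric. Its open cells are the sets on which $G(f)$ is constant, and passing to a face adds edges. The directions of a cell have a basis with one vector for each bipartite component of the graph, equal to $\pm1$ on the two sides of that component and to $0$ elsewhere.

\begin{proposition}\label{five}
If $|S|\leq5$, then $\epsilon S$ is a limit of finite cubings.
\end{proposition}
\begin{proof}
Passing to the envelope is continuous in the Gromov--Hausdorff topology~\cite{LPZ}. So we may assume that $|S|=5$, that $d$ is rational, and that $d(x,y)+d(z,w)\neq d(x,z)+d(y,w)$ for distinct $x,y,z,w$. Then no $G(f)$ contains an even cycle. By rescaling, it suffices to show that if all distances are even integers, then $E=\epsilon S$ is within Gromov--Hausdorff distance $1$ of a finite unit cubing.

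At a vertex of $E$ every component of the graph contains an odd cycle or a loop, so the vertices are integer points. A loop at $x$ forces $f=d(x,\cdot)$, which is a vertex. Hence $\dim E\leq2$, and the graph of a $2$-cell has exactly two components, both bipartite. The two basis vectors identify the $2$-cell with a convex lattice polygon in $\ell_\infty^2$.

Consider an edge of $E$. If its graph is disconnected, its direction vanishes at some point of $S$, and so the edge is parallel to an axis in every $2$-cell containing it. If its graph is connected, the edge is parallel to a diagonal in every such cell. In that case the graph is a tree, and the graph of an adjacent $2$-cell is obtained by deleting one edge which is not incident to a leaf. A tree on five vertices has at most two such edges. Thus {\em a diagonal edge lies in at most two $2$-cells}.

Subdivide $E$ along the integer grid. The $2$-cells are cut into unit squares, and half-squares along their diagonal sides. Where two half-squares share a hypotenuse, regard their union as one square. Complete every remaining half-square by attaching a new half. This gives a finite unit square complex $Q$ which deformation retracts to $E$, and so is simply connected. Folding each new half onto the old one is a non-expansive retraction of $Q$ onto $E$. So $E$ is isometrically embedded and $1$-dense in $Q$.

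It remains to exclude cycles of length two or three in the link of a vertex $v$. Each new edge lies in only one square, so the corners making up a cycle lie in $E$ near $v$. For an edge $e$ at $v$ on such a cycle, let $B_e$ be the ball in $E$ of radius $1/10$ about the point of $e$ at distance $1/5$ from $v$. In a corner with sides $e,e'$, this ball is $[\frac1{10},\frac3{10}]\times[0,\frac1{10}]$, and it meets no square not containing $e$. Hence $B_e\cap B_{e'}$ consists of one point for each corner spanned by $e$ and $e'$. A cycle of length two would give two balls with disconnected intersection. A cycle of length three would give three pairwise intersecting balls with no common point. Both are impossible in an injective space, where admissible families have non-empty injective intersections. So $Q$ is a cubing.
\end{proof}

\subsection{An Injective Space with no Continuous Median}
The next lemma adapts Bowditch's argument that top-dimensional discs in median spaces are cubulated~\cite{Bow18}; see also~\cite{BBS}.

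\begin{lemma}\label{discs}
Let $X$ be a compact injective space of covering dimension at most two, with a continuous median. Let $\Delta\subseteq X$ be a closed topological disc and $p\in\Delta\minus\partial\Delta$. Then some neighborhood of $p$ in $\Delta$ is covered by finitely many boxes.
\end{lemma}
\begin{proof}
Choose $\varepsilon>0$ with $d(p,\partial\Delta)>2\varepsilon$. Since $\mu$ is uniformly continuous and $\mu(x,x,z)=x$, we can choose points $x_1,\ldots,x_m$ in cyclic order on $\partial\Delta$ such that $B(x_i,\varepsilon)$ contains both $[x_i,x_{i+1}]$ and the boundary arc from $x_i$ to $x_{i+1}$. Let $K$ be the cubing of the subalgebra they generate. By Lemma~\ref{rank two}, $\dim K\leq2$, and the inclusion of the vertices extends to a map $\varphi\colon K\to X$ which takes each edge $uv$ to an arc in $[u,v]$ and each square onto a box.

A shortest edge path in $K$ from $x_i$ to $x_{i+1}$ is mapped into $[x_i,x_{i+1}]$. The ball $B(x_i,\varepsilon)$ is injective, hence contractible, so within it the image of this path is homotopic to the boundary arc. As $K$ is contractible, $\partial\Delta$ is null-homotopic in the compact set
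\[
Z=\varphi(K)\cup\bigcup_i B(x_i,\varepsilon).
\]

We claim that $\Delta\subseteq Z$. If not, choose an open disc $W$ in the interior of $\Delta$ missing $Z$, and map $\Delta\cup Z$ to $S^2$ by collapsing the complement of $W$. Since $\dim X\leq2$, this map extends over $X$ \cite[Theorem VI.4]{HW}. The disc $\Delta$ and the null-homotopy in $Z$ define a map $S^2\to X$, whose composition with the extension has degree $\pm1$. This is impossible because $X$ is contractible.

Thus $\Delta\cap O(p,\varepsilon)\subseteq\varphi(K)$, which is a finite union of boxes and arcs. The arcs meet $\Delta$ in nowhere dense sets and the boxes are closed, so the boxes alone cover $\Delta\cap O(p,\varepsilon)$.
\end{proof}

Let $T$ be the compact tree obtained from $[0,1]$ by attaching a segment of length $2^{-j}$ at the $j$-th rational point of $(0,1)$. With the maximum metric, $T\times T$ is injective. It contains the square $D=[0,1]^2$. For each rational $c\in(-1,1)$, let $\sigma_c$ be the segment of points $(t,t+c)$ in $D$. The distance from a point of $T\times T$ to $(t,t+c)$ is the maximum of two functions of the form $a+|t-t_0|$, and so is again of this form. Thus $\sigma_c$ is metrically gated.

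Enumerate these segments, attach a page of height $2^{-j}$ to the $j$-th one, and call the result $\Omega$. This space is compact. It is the limit of the injective spaces obtained at the finite stages, and hence is injective by the limit lemma of~\cite{CGS}. It is a countable union of closed $2$-cells, so its covering dimension is two. Through each rational interior point of $D$ pass three segments along which $\Omega$ branches, a compact analogue of the branching flats of~\cite{MuP}.

\begin{proposition}\label{no median}
The space $\Omega$ admits no continuous median.
\end{proposition}
\begin{proof}
Suppose it does. By Lemma~\ref{discs}, some box contains a non-empty open subset of the interior of $D$. By invariance of domain, there is then a smaller box $R\subset D$ whose interior $R^\circ$ is open in $D$. Identify $R$ with $[0,1]^2$ as a median algebra. Its closed convex subsets are the axis-parallel rectangles, possibly degenerate.

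Choose a rational point $p$ of $D$ in $R^\circ$. Let $\alpha$ be the horizontal, vertical or diagonal segment of $D$ through $p$. There is a disc $P\subset\Omega$ with $P\cap D=\alpha\subset\partial P$: a page in the diagonal case, and the product of $[0,1]$ with a branch of $T$ otherwise. The union of $P$ with one of the two parts into which $\alpha$ cuts $D$ is a disc with $p$ in its interior. Cover a neighborhood of $p$ in this disc by boxes $S_1,\ldots,S_n$.

Let $a\in\alpha$ be close to $p$. It is the limit of a sequence in $P\minus D$, which we may take to lie in a single $S_i$. Then $a$ lies in the rectangle $S_i\cap R$. If it were an interior point of this rectangle, invariance of domain would make $S_i\cap R$ a neighborhood of $a$ in $S_i$, although the sequence avoids $R$. So $a$ is on the boundary of $S_i\cap R$.

Hence, near $p$, each of the three segments lies in finitely many axis-parallel lines of $R$, and therefore in the two such lines through $p$. The segments provide six arcs issuing from $p$ which are otherwise disjoint. A cross with four arms cannot contain six such arcs issuing from its center.
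\end{proof}

\begin{proof}[Proof of Theorem~\ref{scope}]
A complete limit of cubings has a compatible, and hence continuous, median by Lemma~\ref{cubings compatible} and Proposition~\ref{limit}. So (1), (2) and (4) follow from Propositions~\ref{five}, \ref{prism} and~\ref{no median}.

In (3), the set of limits is closed. Given a compact injective space, attach to it an arbitrarily small rescaled copy $\Pi'$ of $\Pi$ at a single point $w$. The result is injective by Miesch's theorem. Suppose it had a compatible median, and let $a,b\in\Pi'$ and $c\in[a,b]$. If $c\notin\Pi'$, the connected sets $[a,c]$ and $[c,b]$ would both contain $w$, whereas their intersection is $\{c\}$. So $\Pi'$ would be convex and would inherit a compatible median, contrary to Proposition~\ref{prism}.
\end{proof}

\section{Proof of the Main Result, Final Remarks}\label{final}
\subsection{Proof of the Main Theorem}
Part (1) follows from Lemma~\ref{cubings compatible}, Proposition~\ref{limit} and Theorem~\ref{uniqueness}. Part (3) is then Proposition~\ref{criterion}, since compact intervals are order-complete.

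For (2), apply Proposition~\ref{approximation} with $\delta=1/n$ and $q=n$. Relate $y\in Y$ to $x\in X$ if $d_Y(y,V_j)\leq2\delta$ and $d(x,x_j)\leq\delta$ for some $j$. Every point of either space is related to some point, and on balls of radius $R$ about the basepoints the distortion is $O((R+1)/n)$. So $X$ is a limit of countable cubings, and by Lemma~\ref{telescope} it is a limit of locally finite ones.

If $X$ is proper, the balls $B(b,n)$ are compact and convex, and they are length spaces by Lemma~\ref{lipschitz}(2). Each is a limit of finite cubings by the compact case of Proposition~\ref{approximation}. They converge to $X$, so $X$ is a limit of finite cubings.\qed

\subsection{Final Remarks}
We begin with a description of the proper limits in which no median appears.

\begin{corollary}\label{metric form}
A proper metric space is a limit of cubings if and only if it is injective and, for any three points, exactly one point belongs to every closed externally convex set containing at least two of them.
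\end{corollary}
\begin{proof}
In a proper limit, bounded monotone sequences have convergent subsequences and so converge. Necessity thus follows from Theorems~\ref{main} and~\ref{uniqueness}.

Conversely, let $I(x,y)$ be the intersection of all closed externally convex sets containing $x$ and $y$. Then $I(x,x)=\{x\}$ and $I(x,y)=I(y,x)$, and $z\in I(x,y)$ implies $I(x,z)\subseteq I(x,y)$. By hypothesis, $I(x,y)\cap I(y,z)\cap I(z,x)$ is a single point. By Sholander's theorem~\cite{Sho}, sets with these four properties are the intervals of a median; see also \cite[Section 4.1]{BowMA}. Closed balls in an injective space are externally convex, so this median is compatible. Its intervals are closed and bounded, hence compact, and Theorem~\ref{main}(2) applies.
\end{proof}

By Proposition~\ref{criterion}, the completion of a cubing is injective exactly when its bounded monotone sequences are Cauchy. This holds in finite dimension $n$, whatever the edge lengths: the $\ell_1$ distance is additive along monotone sequences, and lies between $d$ and $nd$. Local finiteness, on the other hand, is not enough.

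\begin{example}\label{bad completion}
Let $Y$ be the union of the cubes $Y_j=[0,1]^j$, and form the locally finite cubing $Y^\varepsilon$ of Lemma~\ref{telescope}. Let $y_j$ be the vertex $(1,\ldots,1)$ of $\{t_j\}\times Y_j$. The sequence $(y_j)$ is bounded and monotone, and its terms are at distance at least $1$ from each other. So the completion of $Y^\varepsilon$ is not injective.
\end{example}

The quantitative statement in Proposition~\ref{criterion} also shows that a complete limit $X$ of cubings with injective completions is injective. Indeed, a bounded admissible family in $X$ which every point misses by $c>0$ would, for large $n$, give a family in $X_n$ violating hyper-convexity. In particular, complete limits of finite-dimensional cubings are injective, with no bound on the dimensions and no properness assumption.

\medskip
Finally, let $(M,\rho)$ be a complete geodesic median metric space of any rank. Bowditch's pseudo-metric $\sigma(x,y)$ is the supremum of $|f(x)-f(y)|$ over all $1$-Lipschitz morphisms $f\colon M\to\RR$; see~\cite{Bow20} and \cite[Section 9.1]{Hae23}. Let $M_\sigma$ be the associated metric space, which inherits the median.

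\begin{corollary}\label{any rank}
The completion of $M_\sigma$ is injective if and only if every bounded monotone sequence in $M_\sigma$ is Cauchy.
\end{corollary}
\begin{proof}
The morphisms embed $M_\sigma$ as a subalgebra of a product of lines, and $\sigma$ is the supremum metric. Let $\sigma'$ be the induced length metric, so that $\sigma\leq\sigma'\leq\rho$. The path argument of Lemma~\ref{cubings compatible} shows that $\sigma'$-balls are convex. By Lemma~\ref{coordinates}, $\sigma'$ is realized by $\sigma'$-non-expansive morphisms. These are also $\rho$-non-expansive on $M$, so $\sigma'=\sigma$. Thus $M_\sigma$ is a length space with a compatible median.

Suppose $\bar y_{k+1}\in[\bar y_k,\bar q]$ in $M_\sigma$ for all $k$. Choose lifts $y_k,q\in M$, and inductively replace $y_{k+1}$ by $\mu(y_k,y_{k+1},q)$. Then $\sum\rho(y_k,y_{k+1})\leq\rho(y_0,q)$, so the sequence converges in $M$ and hence in $M_\sigma$. The intervals of $M_\sigma$ are therefore order-complete, and Proposition~\ref{criterion} applies.
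\end{proof}

In finite rank $\sigma$ is bi-Lipschitz equivalent to $\rho$~\cite{Bow20}, so bounded monotone sequences have finite length. The condition then holds automatically, and we recover Bowditch's theorem.

\end{document}
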